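\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\dr}{\mathrm{dr}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\agg}{\texttt{aggressive}}
\newcommand{\lazy}{\texttt{lazy}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\title{Best-of-two-worlds analysis of search on the line and the star,\\ for every competitive ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discovery ratio measures how quickly a search strategy explores new ground, relative to other strategies with the same competitive guarantee. Angelopoulos, D\"urr and Jin proved that among $9$-competitive strategies on the line, the aggressive strategy attains the optimal discovery ratio $8/5$. We study the problem for any number $m$ of rays and any achievable competitive ratio $R$.

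On the line, we give the optimal discovery ratio in closed form for all $R\ge 9$. The aggressive strategy is always optimal, and it is the only optimal strategy if and only if $R\ge 5+2\sqrt5$. For $m\ge3$ and all $R$, we prove that the aggressive strategy has discovery ratio exactly $2$, and that the better of it and one other explicit strategy is optimal. The optimum always exceeds $2m/(m+1)$. It equals $2$ if $m\le5$ or $R\ge 5.78m+1$. In contrast, at the optimal competitive ratio and for $m\ge300$, the aggressive strategy is not optimal, and we determine the optimum exactly.
\end{abstract}

\section{Introduction}

In \emph{star search}, a unit-speed searcher starts at the common origin of $m\ge2$ infinite rays and looks for a target hidden at distance at least $1$ from the origin. The case $m=2$ is \emph{linear search}, or the \emph{cow-path problem}. A strategy is \emph{$R$-competitive} if it reaches every target within $R$ times the distance of that target from the origin. Such strategies exist precisely when
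\[
R\ \ge\ R_m^*=1+2\rho_m^*,\qquad\text{where }\ \rho_m^*=\frac{m^m}{(m-1)^{m-1}};
\]
see \cite{BN,Gal,BCR}. We denote the set of $R$-competitive strategies by $\Sigma_R$.

The members of $\Sigma_R$ can differ greatly in how much time they spend on ground that they have already seen. To tell them apart, Angelopoulos, D\"urr and Jin~\cite{ADJ} introduced the following measure. Let $D(X,l)$ be the first time at which strategy $X$ has explored a total length $l$, summed over all rays.

\begin{definition}[\cite{ADJ}]
Let $d^*(l)=\inf_{Y\in\Sigma_R}D(Y,l)$. The \emph{discovery ratio} of $X$ against $\Sigma_R$ is
\[
\dr(X,\Sigma_R)=\sup_{Y\in\Sigma_R}\ \sup_{l>0}\frac{D(X,l)}{D(Y,l)}=\sup_{l>0}\frac{D(X,l)}{d^*(l)}.
\]
We write $\opt(m,R)=\inf_{X\in\Sigma_R}\dr(X,\Sigma_R)$, and call $X\in\Sigma_R$ \emph{optimal} if it attains this value.
\end{definition}

The main result of~\cite{ADJ} is that $\opt(2,9)=8/5$. The value is attained by the strategy \agg, which on the line makes every move as long as competitiveness permits. That paper also asks whether this is the only optimal strategy, and proves that all optimal strategies share its first five iterations.

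\paragraph*{Contribution}
We remove the restrictions $m=2$ and $R=9$. Write $R=1+2\rho$, and let $\zeta\le b$ be the two positive roots of $t^m=\rho(t-1)$. In Section~\ref{sec:line} we solve the problem on the line. We show that \agg\ is optimal for all $R\ge9$, with
\[
\opt(2,R)=\max\Big\{\frac{2\rho}{\rho+1},\ 2-\frac1b\Big\}.
\]
It is the unique optimal strategy exactly when $R\ge5+2\sqrt5\approx 9.47$. Below this threshold we determine how many of its iterations are forced. For $R=9$ the number is exactly five, so the question of~\cite{ADJ} has a negative answer.

The remaining sections concern $m\ge3$, and make no assumption on the order in which rays are visited. In Section~\ref{sec:aggressive} we prove that \agg\ has discovery ratio exactly $2$, for all $m$ and $R$. In Section~\ref{sec:optimal} we construct a strategy \lazy, which makes the longest possible first move and must then advance slowly. We prove that for all $m\ge3$ and $R\ge R_m^*$,
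\[
\opt(m,R)=\min\{2,\ \dr(\lazy,\Sigma_R)\}>\frac{2m}{m+1}.
\]
In Section~\ref{sec:compare} we show that each of the two strategies can win. The optimum is $2$ if $m\le5$ or $\rho\ge2/(2^{1/m}-1)$; the latter holds whenever $R\ge5.78m+1$, whereas $R_m^*\sim 2em\approx5.44m$. For $R=R_m^*$ and $m\ge300$, the optimum is an explicit rational number of the form $2-(2+o(1))/m$, and \agg\ does not attain it.

We do not evaluate the minimum in the rest of the window $m\ge6$, $\rho_m^*\le\rho<2/(2^{1/m}-1)$. There we know that one of the two strategies is optimal, and we know the optimum to within $2/(m+1)$.

The main technical obstacle is that in the star, $d^*$ is not attained by scaled copies of one strategy, as it is on the line. A competitor gains by making a single long move out of turn. We bound this gain exactly at the one length where the exact value is needed, and use simpler estimates elsewhere.

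\paragraph*{Related work}
Aggressive strategies originate in the study of the reach of a competitive search~\cite{HIKL,JS,LS}. The closest work after~\cite{ADJ} is by Angelopoulos and Voss~\cite{AV}. They give a closed form for \agg\ for all $m$ and $R$, and maximize the length explored within a single, known time budget. On the line this is the inverse of computing $d^*$. Thus Lemma~\ref{lem:line} is essentially due to~\cite{ADJ} for $R=9$ and to~\cite{AV} in general; we include a short proof. In the star, the linear programs of~\cite{AV} impose competitiveness only up to the end of the budget. For $m\ge3$ their optimal solutions cannot be continued to members of $\Sigma_R$, so they do not determine $d^*$. Sorting the segments of a strategy, as in Lemma~\ref{lem:sorted}, is a standard device in star search (see, e.g., \cite{Gal,LS}), and Lemma~\ref{lem:growth} is an elementary relative of Gal's comparison with geometric sequences. We are not aware of earlier results on $\opt(m,R)$ for $(m,R)\neq(2,9)$.

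\paragraph*{Preliminaries}
A strategy is an infinite sequence of iterations. In iteration $n\ge0$ the searcher walks along a ray to distance $x_n>0$, the $n$-th \emph{segment}, and returns to the origin. The \emph{depth} of a ray is the length explored on it so far. As in~\cite{ADJ}, every iteration increases a depth, consecutive iterations use different rays, and all depths tend to infinity. We identify strategies that differ only in the names of the rays.

At the end of iteration $n$, we write:
\begin{itemize}
\item $T_n=x_0+\dots+x_n$;
\item $L_n$ for the sum of the depths, and $\mu_n$ for the least depth;
\item $W_n=T_n-L_n$, the total length of the \emph{superseded} segments, i.e., those whose ray has been visited again;
\item $p_n$ for the depth of the ray that will be searched next.
\end{itemize}
The worst remaining target lies on the shallowest ray, just beyond distance $\max\{1,\mu_n\}$. Hence
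\begin{equation}\label{eq:comp}
X\in\Sigma_R\quad\Longleftrightarrow\quad T_n\le\rho\max\{1,\mu_n\}\ \text{ for all }n\ge0 .
\end{equation}
In particular, $\Sigma_R$ is closed under scaling by factors smaller than $1$. We put $h=1/\rho$ and $\gamma(l)=d^*(l)/l\ge1$, and write $\gamma(l^+)$ for a limit from the right.

\begin{lemma}\label{lem:basic}
We have $\gamma(l)=\inf\{(2T_n-x_n)/L_n : X\in\Sigma_R,\ n\ge0,\ L_n\ge l\}$, and the infimum is unchanged if we require $L_n=l$. Thus $\gamma$ is nondecreasing. Moreover, for $X\in\Sigma_R$,
\[
\dr(X,\Sigma_R)=\sup_{n\ge0}F_n(X),\qquad\text{where }\ F_n(X)=\frac{2T_n+p_n}{L_n\,\gamma(L_n^+)}.
\]
\end{lemma}
\begin{proof}
On $(0,L_0]$ we have $D(X,l)=l$. On $(L_n,L_{n+1}]$ we have $D(X,l)=2T_n+p_n+l-L_n$, so $D(X,l)/l$ is nonincreasing there. Since $D(X,L_n)=2T_n-x_n$, the infimum in the statement is at most $\gamma(l)$. Conversely, if $L_n\ge l$, we can scale $X$ by $l/L_n$ without changing $(2T_n-x_n)/L_n$. This proves the first claim. It follows that $D(X,l)/d^*(l)$ is nonincreasing on $(L_n,L_{n+1}]$, and its limit at the left endpoint is $F_n(X)$.
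\end{proof}

We will use that $1<\zeta\le\frac m{m-1}\le b$, and that $t>0$ satisfies $t^m\le\rho(t-1)$ if and only if $t\in[\zeta,b]$. Strategy \agg, also denoted by $Z$, visits the rays cyclically, and its segments $z_n$ have partial sums
\begin{equation}\label{eq:Z}
Z_n=b\zeta\sum_{i=0}^n b^i\zeta^{n-i}=b\zeta\,\frac{b^{n+1}-\zeta^{n+1}}{b-\zeta},
\end{equation}
where the last expression is read as a limit if $b=\zeta$. This expression satisfies $Z_{n+m-1}=\rho(Z_n-Z_{n-1})$ for all integers $n$, and takes the values $0$ and $-1$ at $n=-1$ and $n=-2$. Therefore
\begin{equation}\label{eq:Zrec}
Z_{m-2}=\rho,\qquad Z_{m-1}=\rho b\zeta,\qquad Z_{n+m-1}=\rho z_n\quad(n\ge0).
\end{equation}
So the $z_n$ increase, and $Z\in\Sigma_R$ by~\eqref{eq:comp}. From now on we set $Z_n=z_n=0$ for $n<0$.

\section{Strategies of optimal discovery ratio on the line}\label{sec:line}

In this section $m=2$ and $\rho\ge4$. Let $q_n=Z_n/Z_{n-1}$, with $1/q_0=0$. By~\eqref{eq:Zrec} we have $q_{n+1}=\rho(1-1/q_n)$, so $q_1=\rho$ and $q_n$ decreases strictly to $b\ge2$. Let $\bar L_n=z_n+z_{n-1}$. For $n\ge1$ we have $\bar L_n=Z_n-Z_{n-2}=h(Z_{n+1}+Z_n)$, and we define
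\[
\gamma_n=\frac{Z_n+Z_{n-1}}{\bar L_n}=\frac{1+1/q_n}{1-1/(q_nq_{n-1})}=\frac{q_n+1}{(1+h)q_n-1}.
\]
With $\gamma_0=1$, this sequence is increasing, and $\gamma_1=1+h$.

\begin{lemma}[cf.\ \cite{ADJ,AV}]\label{lem:line}
For $n\ge0$ and $l\in(\bar L_{n-1},\bar L_n]$, it holds that $\gamma(l)=\gamma_n$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic}, applied to $Z$, gives $\gamma(l)\le\gamma_n$. For the converse we may assume $l>\bar L_0=\rho$. Let $X\in\Sigma_R$ and $L_k\ge l$, and let $n_0\in[1,k]$ be the first index with $T_{n_0}>\rho$. Delete the first $n_0-1$ iterations and renumber. This preserves $L_k$ and does not increase $2T_k-x_k$. By~\eqref{eq:comp}, we now have $x_0\le\rho$ and $T_i\le\rho x_{i-1}$ for all $i\ge1$.

The ratios $t_i=T_i/T_{i-1}$, with $1/t_0=0$, thus satisfy $t_{i+1}\le\rho(1-1/t_i)$. By induction, $t_i\le q_i$ and $T_i\le Z_i$. Hence $L_k=T_k(1-1/(t_kt_{k-1}))\le\bar L_k$, which forces $k\ge n$, and
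\[
\frac{2T_k-x_k}{L_k}=\frac{1+1/t_k}{1-1/(t_kt_{k-1})}\ge\gamma_k\ge\gamma_n.\qedhere
\]
\end{proof}

We first evaluate \agg. The worst case is its first return to the origin when $\rho$ is small, and its long-run behavior when $\rho$ is large.

\begin{lemma}\label{lem:Zline}
We have $\dr(Z,\Sigma_R)=\max\{\frac{2\rho}{\rho+1},\,2-\frac1b\}$. The first term is strictly larger than the second if and only if $\rho<2+\sqrt5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:line}, $F_0(Z)=2/\gamma_1=2\rho/(\rho+1)$. For $n\ge1$,
\[
F_n(Z)=\frac{(2+h)Z_n}{\bar L_n\gamma_{n+1}}=f(q_{n+1}),\qquad\text{where }\ f(q)=(2\rho+1)\frac{(1+h)q-1}{(1+q)^2}.
\]
Substituting $\rho=b^2/(b-1)$ gives $\lim_nF_n(Z)=f(b)=2-1/b$. The function $f$ increases up to $q^*=(3\rho+1)/(\rho+1)$ and then decreases, and $f(q^*)=(\rho+1)^2/(4\rho)$. Put $\Delta=\rho^2-4\rho-1$, which has the sign of $\rho-2-\sqrt5$, and $\chi(t)=t^2-\rho t+\rho$. Direct calculation gives
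\[
f(q^*)-\frac{2\rho}{\rho+1}=\frac{(\rho-1)\Delta}{4\rho(\rho+1)},\qquad
\chi(q^*)=-\frac{(2\rho+1)\Delta}{(\rho+1)^2},\qquad
\chi\Big(\frac{\rho+1}2\Big)=-\frac\Delta4 .
\]
If $\Delta<0$, the first identity shows that $f(q^*)<F_0(Z)$, and both claims follow. If $\Delta\ge0$, the second shows that $q^*\le b$, so $\sup_{n\ge1}F_n(Z)=f(b)$. The third then shows that $(\rho+1)/2\le b$, which is equivalent to $F_0(Z)\le 2-1/b$.
\end{proof}

\begin{theorem}\label{thm:line}
For every $R=1+2\rho\ge9$, strategy \agg\ is optimal on the line, and
\[
\opt(2,R)=\max\Big\{\frac{2\rho}{\rho+1},\ 2-\frac1b\Big\},\qquad\text{where }\ b=\frac{\rho+\sqrt{\rho^2-4\rho}}2 .
\]
If $R\ge5+2\sqrt5$, it is the only optimal strategy. Otherwise, let $N$ be the least $n\ge1$ such that $q_n<2\rho^2/(3\rho+1)$. Then every optimal strategy has $x_i=z_i$ for $0\le i<N$, and uncountably many optimal strategies have $x_N\ne z_N$.
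\end{theorem}
\begin{proof}
Let $X\in\Sigma_R$ differ from $Z$ for the first time in iteration $n$. By~\eqref{eq:comp}, $x_n<z_n$. If $n=0$, then $\gamma(x_0^+)=1$ and $F_0(X)=2$, so $X$ is worse than $Z$. If $n\ge1$, then $F_0(X)=F_0(Z)$ and $\gamma(L_n^+)\le\gamma_n$. The quotient $(2T_n+z_{n-1})/L_n$ is strictly decreasing in $x_n$, so
\[
F_n(X)>E_n:=\frac{(2+h)Z_n}{\bar L_n\gamma_n}=\frac{2+h}{1+1/q_n}.
\]
The sequence $E_n$ decreases strictly to $(2+h)b/(b+1)=2-1/b$. Together with Lemma~\ref{lem:Zline}, this shows that $Z$ is optimal, and that it is uniquely optimal if $\rho\ge2+\sqrt5$.

Now let $\rho<2+\sqrt5$. The inequality $q_n<2\rho^2/(3\rho+1)$ is equivalent to $E_n<2\rho/(\rho+1)$. Hence $N$ is finite, and a strategy that deviates before iteration $N$ is not optimal. For $0<\epsilon<1/2$, consider the strategy
\[
x_i=z_i-\epsilon z_{i-N}.
\]
It is valid because $(1-\epsilon)z_i\le x_i\le z_i$ and $z_i\ge2z_{i-1}$. We have $x_0=\rho$, and since $\rho z_{j-1}\le Z_j$ for all integers $j$, we also have $T_i=Z_i-\epsilon Z_{i-N}\le\rho x_{i-1}$ for $i\ge1$. Thus $X\in\Sigma_R$. For $i<N$ we have $F_i(X)=F_i(Z)$. For $i\ge N$ we have $L_i\ge(1-\epsilon)\bar L_i\ge\bar L_{i-1}$, so $\gamma(L_i^+)\ge\gamma_i$ and
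\[
F_i(X)\le\frac{E_i}{1-\epsilon}\le\frac{E_N}{1-\epsilon}.
\]
This is less than $2\rho/(\rho+1)$ for all sufficiently small $\epsilon$.
\end{proof}

For $R=9$ we have $q_n=2+2/n$ and $2\rho^2/(3\rho+1)=32/13$, so $N=5$. Hence the five forced iterations found in~\cite{ADJ} are best possible.

\section{The discovery ratio of the aggressive strategy in the star}\label{sec:aggressive}

From now on $m\ge3$. Given $X\in\Sigma_R$ and $v\ge1$, let $n(v)$ be the first iteration after which all depths exceed $v$. The following properties are immediate from the definitions and~\eqref{eq:comp}.
\begin{itemize}
\item[(P)] We have $T_{n(v)-1}\le\rho v$. All segments of length at most $v$ precede iteration $n(v)$. Just before this iteration, $m-1$ rays have depth greater than $v$.
\end{itemize}

\begin{lemma}\label{lem:sorted}
Let $y_0\le y_1\le\cdots$ be the segments of $X\in\Sigma_R$ that exceed $1$, and let $Y_i=y_0+\dots+y_i$. Then $Y_{m-2}\le\rho$, and $Y_{i+m-1}\le\rho y_i$ for all $i\ge0$.
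\end{lemma}
\begin{proof}
Apply (P) with $v=1$ and with $v=y_i$.
\end{proof}

The next lemma accounts for two losses that no competitor can avoid. It must return from all rays but the last, and it must retrace its earlier segments. We set
\[
\kappa=\frac{m-1}{\rho},\qquad \omega=\frac{m}{2(\rho-m)} .
\]

\begin{lemma}\label{lem:waste}
For $l>\rho$, it holds that $d^*(l)\ge(1+\kappa)l+(2+\kappa)\,\omega\max\{0,\kappa l-\rho\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, it suffices to bound $2T_n-x_n$ when $L_n=l$. By~\eqref{eq:comp}, $\mu_n\ge T_n/\rho>1$, and so $l-x_n\ge(m-1)\mu_n\ge\kappa(l+W_n)$. Therefore
\[
2T_n-x_n=l+2W_n+(l-x_n)\ge(1+\kappa)l+(2+\kappa)W_n .
\]
It remains to prove $W_n\ge\omega(\kappa l-\rho)$. In the notation of Lemma~\ref{lem:sorted}, let $j$ be the number of $y_i$ that are smaller than $\mu_n$, and let $V=Y_{j-1}$, with $Y_{-1}=0$. These segments have all been superseded, so $W_n\ge V$. We claim that
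\[
mV+\binom m2\mu_n\ \le\ \sum_{s=j-1}^{j+m-2}Y_s\ \le\ \rho V+\frac{\rho m}2 .
\]
The left inequality holds because $Y_{j-1+i}\ge V+i\mu_n$. For the right one, a term with $s\ge m-1$ is at most $\rho y_{s-m+1}$, where $s-m+1\le j-1$, so these terms add up to at most $\rho V$. A term with $s\le m-2$ is at most $\rho(s+1)/(m-1)$, because $Y_{m-2}\le\rho$ and the $y_i$ are sorted. These terms add up to at most $\rho m/2$. The claim gives $V\ge\omega((m-1)\mu_n-\rho)\ge\omega(\kappa l-\rho)$.
\end{proof}

\begin{theorem}\label{thm:two}
For all $m\ge3$ and $R\ge R_m^*$, we have $\dr(\agg,\Sigma_R)=2$.
\end{theorem}
\begin{proof}
Since $Z_1\le\rho$, exchanging the first two iterations of $Z$ preserves~\eqref{eq:comp}. The resulting strategy starts with $z_1>z_0$, so $\gamma(z_0^+)=1$ and $F_0(Z)=2$. For $n\le m-2$ we have $T_n=L_n$ and $p_n=0$, so $F_n(Z)\le2$.

Let $n\ge m-1$ and $\beta=b^{-m}$. Then $2T_n+p_n=(2+h)Z_n$. By~\eqref{eq:Z}, $Z_n=b^mZ_{n-m}+\zeta^{n-m+1}Z_{m-1}$, and hence $L_n=Z_n-Z_{n-m}\ge(1-\beta)Z_n+\beta Z_{m-1}$. It thus suffices to prove that
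\begin{equation}\label{eq:goal}
\Phi(l):=\Big(1+\frac h2\Big)\frac{l-\beta Z_{m-1}}{1-\beta}\ \le\ d^*(l)\qquad\text{for all }l\ge Z_{m-1}.
\end{equation}
Note that $Z_{m-1}>\rho$, that $h\le\kappa/2$, and that $\kappa=(m-1)(b-1)\beta\ge\beta$.

Suppose first that $\kappa\le1/4$. The quantity $(\frac{m+1}{m-1})^m$ decreases with $m$, so it is at most $8\le2/\kappa=\rho(\frac{m+1}{m-1}-1)$. Hence $b\ge\frac{m+1}{m-1}$, that is, $\beta\le\kappa/2$. Then
\[
(1-\beta)(1+\kappa)\ge1+\kappa(1-\kappa)/2\ge1+h/2,
\]
so $\Phi(l)\le(1+\kappa)l$, and Lemma~\ref{lem:waste} gives~\eqref{eq:goal}.

Suppose now that $\kappa>1/4$, and put $t=1/(m-1)$, so that $h=t\kappa$. The function $\Phi$ is affine, and the bound of Lemma~\ref{lem:waste} has a single breakpoint, at $l=\rho/\kappa$. It is therefore enough to compare the two at $Z_{m-1}$ and at $\rho/\kappa$, and to compare their final slopes.

At $l=Z_{m-1}$ we have $\Phi(l)=(1+h/2)l\le(1+\kappa)l$.

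At $l=\rho/\kappa$ we need $(1+h/2)(1-\beta\kappa b\zeta)\le(1-\beta)(1+\kappa)$, which follows from
\begin{equation}\label{eq:kink}
h/2\le(\kappa-\beta)+\beta\kappa(b\zeta-1).
\end{equation}
With $\delta=\frac12\ln(b/\zeta)$, equations~\eqref{eq:Z} and~\eqref{eq:Zrec} give
\[
b\zeta=\frac{Z_{m-1}}{Z_{m-2}}=\sqrt{b\zeta}\ \frac{\sinh m\delta}{\sinh(m-1)\delta}\ge\sqrt{b\zeta}\,(1+t),
\]
again with a limit if $\delta=0$. Thus $b\zeta-1\ge2t$ and $\kappa(b\zeta-1)\ge t/2$. Since $h/2=(\kappa-\beta)t/2+\beta t/2$, inequality~\eqref{eq:kink} holds.

For the slopes, as $\beta\le\kappa$, it suffices to show $(1+h/2)/(1-\kappa)\le1+\kappa+(2+\kappa)\omega\kappa$. Substituting $\omega=\frac{\kappa(1+t)}{2(1-\kappa(1+t))}$, this becomes
\[
1+\frac t{2\kappa}\ \le\ \frac{(1-\kappa)(1+\kappa/2)(1+t)}{1-\kappa(1+t)} .
\]
For fixed $t$, the left side decreases with $\kappa$ and the right side increases. At $\kappa=1/4$ the inequality reads $16t^2-13t+3\ge0$, which holds for all real $t$.
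\end{proof}

\section{Strategies of optimal discovery ratio in the star}\label{sec:optimal}

As on the line, a strategy can have discovery ratio below $2$ only if its first segment is as long as possible. We will see that in the star this requirement essentially determines the whole strategy. To afford a long first move, the searcher must keep all later moves as short as possible. It then searches the other $m-1$ rays for some time before the first ray rejoins the cycle.

We describe this strategy through its growth rates, computed backwards from the moment the first ray rejoins. Let
\begin{equation}\label{eq:tau}
\tau_s=\zeta\quad(s\le0),\qquad\qquad 1-\frac1{\tau_s}=\frac{\tau_{s-1}\tau_{s-2}\cdots\tau_{s-m+2}}{\rho}\quad(s\ge1).
\end{equation}
Since $1-1/\zeta=\zeta^{m-1}/\rho$, induction gives $\tau_0>\tau_1>\tau_2>\dots>\rho/(\rho-1)$. Let $K$ be the largest $k$ such that
\begin{equation}\label{eq:K}
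\zeta^{m-1}\tau_1\cdots\tau_k\le\rho .
\end{equation}
We have $K\ge1$, because $\zeta^m=\rho(\zeta-1)\le\rho$. Put
\[
\tau=\tau_K,\qquad J=K+m-3,\qquad \theta_j=\tau_{K-j}\quad(j\ge0).
\]
Define $A_{-1},A_0,A_1,\dots$ by $A_{m-3}=\rho$ and $A_j=\theta_jA_{j-1}$. Let $\lambda=A_{-1}$ and $a_j=A_j-A_{j-1}$. By~\eqref{eq:tau} and the choice of $K$,
\begin{equation}\label{eq:a}
\rho a_j=A_{j+m-2}\quad(0\le j<K),\qquad \rho a_j=A_{j+m-1}\quad(j\ge K),\qquad A_{J+1}\le\rho\lambda<A_{J+2}.
\end{equation}
In particular, $1<a_0<\dots<a_{K-1}<\lambda<a_K<a_{K+1}<\cdots$.

\begin{definition}
Strategy \lazy\ uses the segments $\lambda,a_0,a_1,\dots$ in this order, always on a shallowest ray, with one exception: if $A_J+a_{J+2}\le\rho\lambda$, then $a_{J+1}$ and $a_{J+2}$ are exchanged.
\end{definition}

The first $m-1$ segments of \lazy\ add up to $\rho$. After each later iteration, its state is as follows.
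\begin{equation}\label{eq:states}
\begin{array}{lll}
T_n & \text{depths} & p_n=\mu_n\\ \hline
A_i,\quad m-2\le i\le J & \lambda,\ a_{i-m+2},\dots,a_i & hA_i\\
A_J+a,\quad a\in\{a_{J+1},a_{J+2}\}\qquad & \lambda,\ a_K,\dots,a_J,\ a\qquad & \lambda\\
A_i,\quad i\ge J+2 & a_{i-m+1},\dots,a_i & hA_i
\end{array}
\end{equation}
Hence $\lazy\in\Sigma_R$, by~\eqref{eq:comp} and~\eqref{eq:a}.

\begin{lemma}\label{lem:growth}
If $0<B_0<B_1<\cdots$ and $B_{j+m-1}\le\rho(B_j-B_{j-1})$ for all $j\ge1$, then $B_j\ge\zeta B_{j-1}$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Let $t=\inf_jB_j/B_{j-1}$. Then $1-B_{j-1}/B_j\ge t^{m-1}/\rho$ for every $j$. Taking the infimum gives $t^m\le\rho(t-1)$, so $t\ge\zeta$.
\end{proof}

The next lemma is the central one. Its idea is to merge iteration $n$ of an arbitrary strategy, together with the earlier iterations that are no longer of use, into a single first move, and to compare the result with \lazy.

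Fix $X\in\Sigma_R$ and $n\ge0$, and let $n'$ be the least index with $n'\ge n$ and $T_{n'}>\rho$. Call an iteration $i\ne n$ \emph{live} if $i>n'$, or if it is the last visit to its ray among iterations $0,\dots,n'$. Let $\nu$ be the number of live iterations before $n$, and let $u$ be the sum of their segments. Note that $u\le L_n-x_n$. If $T_n>\rho$, then all rays have been visited, and $\nu=m-1$.

\begin{lemma}\label{lem:key}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $u\ge(1-\tau^{-\nu})T_n$.
\item[(b)] If $\nu=0$, then $T_n\le\lambda$. In particular, $x_0\le\lambda$.
\item[(c)] If $x_0=\lambda$, then $x_1,x_2,\dots$ is a permutation of $a_0,a_1,\dots$, and the first $m$ iterations visit distinct rays, with $T_{m-2}=\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a'_0\le a'_1\le\cdots$ be the live segments. They are all at least $\mu_{n'}>1$. Put
\[
\lambda'=T_n-u\ge x_n,\qquad A'_j=\lambda'+a'_0+\dots+a'_j\quad(j\ge-1),\qquad\theta'_j=A'_j/A'_{j-1},
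\]
and let $k$ be the number of live segments smaller than $\lambda'$.

Take $v\ge\mu_{n'}$, so that $n(v)>n'$. Then $T_{n(v)-1}$ is at least $\lambda'$ plus the live segments that precede iteration $n(v)$. By (P), these include all live segments of length at most $v$. Also, each of the $m-1$ depths that exceed $v$ just before iteration $n(v)$ comes from a live iteration or from iteration $n$, and the latter is impossible if $v\ge\lambda'$. Taking $v=a'_j$ and $v=\lambda'$, we obtain
\begin{equation}\label{eq:merged}
A'_{j+m-2}\le\rho a'_j\quad(j<k),\qquad A'_{j+m-1}\le\rho a'_j\quad(j\ge k),\qquad A'_{k+m-2}\le\rho\lambda'\quad(\text{if }k\ge1).
\end{equation}
The first two families can be rewritten as
\begin{equation}\label{eq:rates}
1-\frac1{\theta'_j}\ge\frac{\theta'_{j+1}\cdots\theta'_{j+m-2}}\rho\quad(j<k),\qquad
1-\frac1{\theta'_j}\ge\frac{\theta'_{j+1}\cdots\theta'_{j+m-1}}\rho\quad(j\ge k).
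\end{equation}
Lemma~\ref{lem:growth} gives $\theta'_j\ge\zeta$ for $j\ge k$. Downward induction with~\eqref{eq:tau} then gives $\theta'_j\ge\tau_{k-j}$ for all $j\ge0$. If $k\ge1$, the last inequality of~\eqref{eq:merged} now shows that $k$ satisfies~\eqref{eq:K}. So in every case $k\le K$, and
\[
\theta'_j\ge\tau_{k-j}\ge\theta_j\ge\tau\qquad(j\ge0).
\]

(a) We have $T_n=\lambda'+u\ge A'_{\nu-1}\ge\tau^\nu\lambda'=\tau^\nu(T_n-u)$.

(b) If $\nu=0$, then $n<n'$. All rays have been visited by the end of iteration $n'$, so at least $m-2$ live iterations precede $n'$. Hence
\begin{equation}\label{eq:first}
\rho\ \ge\ T_{n'-1}\ \ge\ A'_{m-3}=\lambda'\theta'_0\cdots\theta'_{m-3}\ \ge\ \lambda'\theta_0\cdots\theta_{m-3}=\rho\lambda'/\lambda ,
\end{equation}
and $T_n=\lambda'\le\lambda$.

(c) Take $n=0$, so that $\lambda'=\lambda$ and equality holds throughout~\eqref{eq:first}. From $T_{n'-1}=A'_{m-3}$ we see that $n'=m-1$ and that all iterations $i\ge1$ are live. Thus the first $m$ iterations visit all rays, and $T_{m-2}=\rho$. From $\theta'_0=\theta_0$ we get $\tau_k=\tau_K$, so $k=K$. The $\theta_j$ satisfy~\eqref{eq:rates} with equality, and $\theta'_i\ge\theta_i$ for all $i$. Therefore $\theta'_j=\theta_j$ implies $\theta'_{j+1}=\theta_{j+1}$; here we use $m\ge3$, so that $\theta'_{j+1}$ occurs in the product. By induction, $a'_j=a_j$ for all $j$.
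\end{proof}

\begin{corollary}\label{cor:gamma}
We have $\gamma(l)=1$ for $l\le\lambda$, and $\gamma(\lambda^+)=2-1/\tau$. For $l>\rho$, we have $\gamma(l)\ge2-\tau^{1-m}$.
\end{corollary}
\begin{proof}
The first claim is witnessed by \lazy. By Lemma~\ref{lem:key}(a),
\[
\frac{2T_n-x_n}{L_n}\ge1+\frac{L_n-x_n}{L_n}\ge1+\frac u{T_n}\ge2-\tau^{-\nu}.
\]
If $L_n>\lambda$, then $\nu\ge1$ by part (b), and if $L_n>\rho$, then $\nu=m-1$. This gives both lower bounds. Finally, exchange the first two iterations of \lazy. As $A_0\le\rho$, the result is in $\Sigma_R$. It has $L_1=A_0>\lambda$ and $(2T_1-x_1)/L_1=2-\lambda/A_0=2-1/\tau$.
\end{proof}

We can now prove the main result for the star.

\begin{theorem}\label{thm:main}
For all $m\ge3$ and $R\ge R_m^*$, one of \agg\ and \lazy\ is optimal, and
\[
\opt(m,R)=\min\{2,\ \dr(\lazy,\Sigma_R)\}\ \ge\ \frac{2\tau}{2\tau-1}\ >\ \frac{2m}{m+1}.
\]
\end{theorem}
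\begin{proof}
Let $X\in\Sigma_R$. If $x_0<\lambda$, then $F_0(X)=2$ by Corollary~\ref{cor:gamma}, so $X$ is no better than \agg. Otherwise $x_0=\lambda$, and Lemma~\ref{lem:key}(c) applies. For $n\le m-2$ we then have
\begin{equation}\label{eq:F0}
F_n(X)=\frac2{\gamma(L_n^+)}\le F_0(X)=\frac{2\tau}{2\tau-1}.
\end{equation}
In particular this holds for \lazy. Since $\tau<\zeta\le m/(m-1)$, the two inequalities of the theorem follow. It remains to show that $F_n(X)\ge F_n(\lazy)$ for $n\ge m-1$.

Apply (P) with $v=a_j$. By~\eqref{eq:a}, $\rho v=A_i$, where $i=j+m-2$ if $j<K$, and $i=j+m-1$ otherwise. The segments before iteration $n(v)$ include $\lambda$ and at least $i+1$ of the $a_s$, and their sum is at most $A_i$. So they are exactly $\lambda,a_0,\dots,a_i$. Of these, exactly $m-1$ exceed $v$, and they must be the depths of $m-1$ rays. The remaining ray has depth at most $v$, hence exactly $v$ by~\eqref{eq:comp}, and it is searched next. Thus $X$ passes through all the states in the first and third rows of~\eqref{eq:states}, and has the same $F_n$ as \lazy\ there.

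The two iterations between $A_J$ and $A_{J+2}$ use $a_{J+1}$ and $a_{J+2}$ in some order. The first of them searches the ray of depth $a_{K-1}$, and so the second searches the ray of depth $\lambda$. Hence $X$ also passes through the state in the second row, for some $a\in\{a_{J+1},a_{J+2}\}$, and $A_J+a\le\rho\lambda$ by~\eqref{eq:comp}. In this state, $(2T_n+\lambda)/L_n$ decreases with $a$, and $\gamma(L_n^+)$ does not decrease. Since \lazy\ uses the largest admissible $a$, we again have $F_n(X)\ge F_n(\lazy)$.
\end{proof}

\section{Comparing the two strategies}\label{sec:compare}

In this section $T_n$, $L_n$, $W_n$ and $p_n$ refer to \lazy. We put $g=\zeta^{-m}$, so that $h=g(\zeta-1)$.

\begin{lemma}\label{lem:lazy}
For $n\ge m-1$, we have $L_n\ge(1-g)T_n$ and $p_n\le\zeta hT_n$.
\end{lemma}
\begin{proof}
By~\eqref{eq:states}, the superseded segments are the $i$ shortest segments of the strategy, for some $i\ge0$. In the notation of Lemma~\ref{lem:sorted}, $W_n=Y_{i-1}$ and $T_n\ge Y_{i+m-1}$. Lemmas~\ref{lem:sorted} and~\ref{lem:growth} give $T_n\ge\zeta^mW_n$, which is the first claim. The second follows from~\eqref{eq:states} and $\lambda<hA_{J+2}=\zeta hA_{J+1}$.
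\end{proof}

We first show that for competitively optimal search on many rays, \lazy\ wins.

\begin{theorem}\label{thm:critical}
If $m\ge300$, then
\[
\opt(m,R_m^*)=\frac{2\tau}{2\tau-1}<2,
\]
where $\tau=\tau_K$ is given by~\eqref{eq:tau} and~\eqref{eq:K} with $\rho=\rho_m^*$ and $\zeta=m/(m-1)$. In particular, \agg\ is not optimal. As $m\to\infty$, this value is $2-(2+o(1))/m$.
\end{theorem}
\begin{proof}
Let $\xi=(m-1)\ln\tau$, so that $0<\xi<1$. By~\eqref{eq:tau} and the monotonicity of $\tau_s$, we have $e^\xi=\tau^{m-1}\le\rho(\tau-1)$. Using $\rho<em$ and $\tau-1\le\frac{1+\tau}2\ln\tau$, we get
\[
\frac{e^{\xi-1}}\xi\le\frac{m(2m-1)}{2(m-1)^2}<1.0051 .
\]
The left side is decreasing on $(0,1]$, equals $1$ at $\xi=1$, and exceeds $1.0053$ at $\xi=0.9$. Hence $\xi>0.9$, and $\xi\to1$ as $m\to\infty$. The latter gives the asymptotic formula.

Let $n\ge m-1$, so that $L_n>\rho$. We have $g<1/e$ and $\zeta h<1/m$. By Lemma~\ref{lem:lazy} and Corollary~\ref{cor:gamma},
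\[
F_n(\lazy)\le\frac{2+\zeta h}{(1-g)(2-e^{-\xi})}\le\frac{2+1/300}{(1-e^{-1})(2-e^{-0.9})}<1.99<\frac{2m}{m+1}<\frac{2\tau}{2\tau-1}.
\]
Together with~\eqref{eq:F0}, this gives $\dr(\lazy,\Sigma_R)=2\tau/(2\tau-1)$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

When $R$ is slightly larger, \lazy\ grows so slowly that a competitor which merely postpones the long move is at least twice as fast at some length. For $m-2\le j\le J$, let $\Lambda_j$ be the length explored by \lazy\ when $T_n=A_j$. By~\eqref{eq:a} and~\eqref{eq:states},
\begin{equation}\label{eq:Lambda}
A_j-\Lambda_j=A_{j-m+1}-\lambda=h(A_{m-2}+\dots+A_{j-1}).
\end{equation}
We also set $\sigma=1-\lambda/A_{m-2}$.

\begin{lemma}\label{lem:criterion}
If $\Lambda_j<\rho/\sigma$ and $(1+h/2)A_j\ge(1+\sigma)\Lambda_j$ for some $j\in[m-2,J]$, then $\opt(m,R)=2$.
\end{lemma}
\begin{proof}
Reorder the first $m$ iterations of \lazy\ as $a_0,\dots,a_{m-2},\lambda$, and scale the whole strategy so that its first $m-1$ segments add up to $\rho$. The later states are scaled copies of those in~\eqref{eq:states}, so the result is in $\Sigma_R$. In its first $m$ iterations it explores length $\rho/\sigma$, at cost $(1+\sigma)\rho/\sigma$. Hence $\gamma(\Lambda_j^+)\le1+\sigma$, and
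\[
\dr(\lazy,\Sigma_R)\ge\frac{(2+h)A_j}{(1+\sigma)\Lambda_j}\ge2 .
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:large}
Let $m\ge3$ and $R=1+2\rho\ge R_m^*$. If $\rho\ge2/(2^{1/m}-1)$, or if $m\le5$, then $\opt(m,R)=2$, and \agg\ is optimal.
\end{theorem}
\begin{proof}
Suppose first that $\rho\ge2/(2^{1/m}-1)$. Then $\zeta\le2^{1/m}$, so $g\ge1/2$. Since $\theta_j\le\zeta$ for all $j$, we have $\sigma\le1-g\zeta<1/2$. We verify the hypothesis of Lemma~\ref{lem:criterion}, in two cases.

If $\Lambda_J<\rho/\sigma$, we take $j=J$. We have $A_{J-m+1}\ge g\zeta A_J$ and $\lambda<h\zeta^2A_J$. Hence, by~\eqref{eq:Lambda} and $\zeta<1.26$,
\[
1-\frac{\Lambda_J}{A_J}\ge g\zeta\big(1-\zeta(\zeta-1)\big)>\frac13 .
\]
Thus $A_J>\frac32\Lambda_J>(1+\sigma)\Lambda_J$.

Otherwise, as $\Lambda_{m-2}=A_{m-2}\le\zeta\rho<\rho/\sigma$, there is a $j<J$ with $\Lambda_j<\rho/\sigma\le\Lambda_{j+1}$. For every $i$ we have $hA_i=g(\zeta-1)A_i\ge ga_{i+1}$. Therefore~\eqref{eq:Lambda} and Lemma~\ref{lem:lazy} give
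\[
(1-g)A_j\ge\Lambda_j-gA_{m-2}\qquad\text{and}\qquad\Lambda_{j+1}-\Lambda_j\le(1-g)a_{j+1}\le(\zeta-1)\Lambda_j .
\]
By the second inequality, $A_{m-2}\le\zeta\rho\le\zeta\sigma\Lambda_{j+1}\le\zeta^2\sigma\Lambda_j$. The first then yields $(1-g)A_j\ge(1-g\zeta^2\sigma)\Lambda_j$. Consequently $A_j\ge(1+\sigma)\Lambda_j$ holds provided that
\[
g-\sigma\ge g(\zeta-1)\cdot\sigma(\zeta+1).
\]
This is true, because $g-\sigma\ge g+g\zeta-1\ge g(\zeta-1)$ and $\sigma(\zeta+1)\le(1-\zeta/2)(1+\zeta)\le1$.

It remains to treat $m\in\{3,4,5\}$ with $\rho_m^*\le\rho<2/(2^{1/m}-1)$. As $\rho$ increases, $\zeta$ and all the $\tau_s$ decrease, and $K$ does not decrease. So each $\theta_i$ is at most its value at $\rho=\rho_m^*$. These values are rational numbers given by~\eqref{eq:tau} and~\eqref{eq:K}, and are listed below, rounded up. For the index $j$ in the table, let
\[
P=\frac{A_{m-2}+\dots+A_{2m-4}}{A_{m-2}},\qquad Q=\frac{A_{m-2}+\dots+A_{j-1}}{A_j}.
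\]
Upper bounds on the $\theta_i$ give an upper bound on $P$ and a lower bound on $Q$.
\[
\begin{array}{c|c|c|l|c|c|c}
m&K\text{ at }\rho_m^*&j&\text{upper bounds on }\theta_{m-2},\dots,\theta_j&P\le&Q\ge&h\ge\\ \hline
3&5&3&1.222,\ 1.224,\ 1.236&2.224&1.470&0.129\\
4&8&6&1.171,\ 1.173,\ 1.179,\ 1.187,\ 1.210&3.556&2.616&0.094\\
5&11&8&1.141,\ 1.143,\ 1.146,\ 1.150,\ 1.156,\ 1.168&4.960&3.294&0.074
\end{array}
\]
By~\eqref{eq:a} and~\eqref{eq:Lambda}, $\sigma=hP$ and $\Lambda_j=(1-hQ)A_j$. In each row,
\[
\frac{\sigma\Lambda_j}\rho\le\theta_{m-2}\cdots\theta_j\,\frac P{\rho_m^*}<0.95\qquad\text{and}\qquad P(1-hQ)-Q<0.46 .
\]
The first inequality gives $\Lambda_j<\rho/\sigma$. The second gives $(1+hP)(1-hQ)<1+h/2$. Hence Lemma~\ref{lem:criterion} applies.
\end{proof}

We end with an observation on the cases left open by Theorems~\ref{thm:critical} and~\ref{thm:large}. In the third row of~\eqref{eq:states} we have $L_n=(1-g)T_n$, so $(2T_n+p_n)/L_n$ is constant there, while $\gamma$ is nondecreasing. Hence $\dr(\lazy,\Sigma_R)=\max_{n\le K+m}F_n(\lazy)$. For given $m$ and $R$, deciding which of the two strategies is optimal thus requires the value of $\gamma(l^+)$ at only finitely many explicit lengths $l$.

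\end{document}
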